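# Which Donaldson–Thomas F-polynomials count order ideals?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weng showed that, for three families of quivers, the F-polynomials of the Donaldson–Thomas (DT) transformation are generating functions of order ideals. We determine all mutation classes in which this holds at every vertex of every quiver. We give a necessary and sufficient condition for every arc of every triangulated surface that has a DT transformation. We also give one poset formula, for triangle products, that extends both of Weng's other families. As a consequence of the first two results, the property has infinitely many minimal forbidden subquivers.

## 1. Results

Quivers have no loops or 2-cycles. If $Q$ has a reddening sequence, $F_v$ denotes the F-polynomial of its DT transformation at the vertex $v$, with the conventions of [W].

Let $P$ be a finite poset whose elements are labeled by vertices of $Q$. The *weight* $X^I$ of $I\subseteq P$ is the product of the variables of its labels. The *ideal function* of $P$ is $F_P=\sum_I X^I$, summed over order ideals. Thus all labelings here are simple in Weng's sense. A poset with $F_P=F_v$ is automatically pointed (§2). Call $Q$ **ideal** if every $F_v$ is an ideal function.

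### Previous results

- Weng [W] proved that $F_v$ is an ideal function for acyclic quivers, for "admissible" arcs of surfaces, and for triples of flags. He showed that the property passes to full subquivers and triangular extensions. He also gave one non-ideal quiver,
$$\Theta:\qquad 2\to5,\qquad 5\to i\to 2\quad(i=1,3,4).$$
- Pilaud, Reading and Schroll [PRS] gave posets for all tagged arcs; see also [OY]. Their labels are single variables when there is no self-folded triangle. In general they involve ratios of variables.
- Bakshi and Keller [BK] reproved Weng's formula, for the rectangular Grassmannian quiver, using graded injective modules. For reduced plabic graphs there are dimer formulas [MS, CLSW, MMSV].

I know of no earlier classification, and of no negative example beyond $\Theta$ and the quivers containing it.

### New results

**Theorem A.** Let $Q$ be a connected quiver with a reddening sequence. The following are equivalent.

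1. Every quiver mutation equivalent to $Q$ is ideal.
2. $Q$ has at most two vertices, or comes from a surface with nonempty boundary and at most one puncture, or is mutation equivalent to $E_6$, $E_7$, $E_8$ or $X_6$.
3. $Q$ is mutation-finite, does not come from a closed surface with two punctures, and no quiver in its mutation class has $\Theta$ as a full subquiver.

Next, let $T$ be an ideal triangulation of a marked surface in the sense of [FST]. We exclude closed surfaces with one puncture, which have no reddening sequence. Call the two arcs of a self-folded triangle *twins*.

Let $a$ be an arc that is not a twin, with ends at $p$ and $q$ (possibly $p=q$). From the end at $p$, sweep around $p$ against the direction of the arrows. Record the arcs met, stopping at the boundary or on returning to the starting end. A self-folded triangle is met as loop, radius, loop; record it as one *double block* consisting of its two twins. Every other entry is a single block.

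This gives a labeled poset $B=(B_1<\dots<B_M)$ whose blocks are antichains. We call it the *fan* at $p$. Let $C=(C_1<\dots<C_N)$ be the fan at $q$.

Call $a$ **obstructed** if, for one of the two orderings of its ends, $q$ is a puncture, $M\ge1$, and
$$\text{(I)}\ \ |B_1|=2\text{ and }N\ge2,\qquad\text{or}\qquad\text{(II)}\ \ |C_N|=2\text{ and }M\ge2 .$$
Twins are never obstructed.

**Theorem B.** For every arc $a$ of $T$, the polynomial $F_a$ is an ideal function if and only if $a$ is not obstructed. In that case §3 constructs the poset explicitly.

Finally, let $Q$ be any connected acyclic quiver, with multiple arrows allowed, and let $R$ be a Dynkin quiver. Keller's *triangle product* $Q\boxtimes R$ has vertex set $Q_0\times R_0$. It has the arrows of the product graph, together with an arrow $\rho_{\alpha\beta}:(a',b')\to(a,b)$ for each pair of arrows $\alpha:a\to a'$ and $\beta:b\to b'$.

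Fix a vertex $(i,j)$. Let $\tilde Q$ be the universal covering tree of $Q$, and let $\tilde\imath$ be a lift of $i$. Write $\Pi_r$ for the part of a preprojective algebra spanned by paths with $r$ reversed arrows. Paths are composed from left to right. Put
$$d_r(a)=\dim e_a\Pi_r(\tilde Q)e_{\tilde\imath},\qquad d'_r(b)=\dim e_b\Pi_r(R)e_j .$$
These are the dimension vectors of $\tau^rI_{\tilde\imath}$ and $\tau^rI_j$, so they can be computed by knitting.

**Theorem C.** Suppose that $d_r(a)d'_r(b)\le1$ for all $a,b,r$. Then $F_{(i,j)}$ is the ideal function of
$$P=\{(a,b,r):d_r(a)d'_r(b)=1\}.$$
The label of $(a,b,r)$ is the image of $(a,b)$ in $Q\boxtimes R$. The order is generated by the following relations between elements of $P$, for arrows $a\to a'$ and $b\to b'$:
$$(a,b,r)>(a',b,r),\qquad (a,b,r)>(a,b',r),\qquad (a',b',r+1)>(a,b,r).$$

For $R=A_1$ this is Weng's ascendant tree. For two linearly oriented quivers of type $A$ it is the three-dimensional box of [W, BK]. The triple-of-flags quiver is a full subquiver of such a product.

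The hypothesis also holds, for all orientations, in these cases:

- $Q$ and $R$ are Dynkin and $i,j$ are minuscule nodes. This includes products such as $D_m\boxtimes D_n$ and $E_6\boxtimes E_7$.
- $Q$ has type $\tilde A$, the vertex $i$ is arbitrary, and $j$ is minuscule.

Indeed, $d'_r(b)=\dim(\tau^{-r}P_b)_j$ is at most the $j$-th coefficient of the highest root, and likewise for $d_r(a)$. In type $\tilde A$ the covering tree is a line.

Theorem A classifies mutation classes. I do not claim a classification of all individual ideal quivers.

## 2. Tools

We often write $v$ for the variable $X_v$. We use three known facts.

**(F1) Mutation** [W, §4]. For $v\ne k$, the polynomial $F_v$ of $\mu_kQ$ is obtained from that of $Q$ by substituting $X_k\mapsto X_k^{-1}$ and
$$X_j\mapsto\begin{cases}X_j(1+X_k)^m&\text{if $Q$ has $m$ arrows }j\to k,\\ X_j\big(X_k/(1+X_k)\big)^m&\text{if $Q$ has $m$ arrows }k\to j.\end{cases}$$

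**(F2) Restriction and extension** [W, §4]. A full subquiver inherits the existence of a reddening sequence, by a theorem of Muller. Its polynomials are obtained by setting the other variables to zero.

Suppose instead that two quivers are joined by arrows that all point from the first to the second. The polynomials of the first are unchanged. In those of the second, $X_j$ is replaced by $X_j\prod F_k$, with the product over the joining arrows $k\to j$.

Both operations preserve ideal quivers.

**(F3) Modules.** Let $W$ be a potential on $Q$. Suppose that $W$ is nondegenerate, or that it is Jacobi-finite and its mutations along some reddening sequence have no 2-cycles. Then
$$F_v=\sum_{\mathbf e}\chi(\mathrm{Gr}_{\mathbf e}I_v)\,X^{\mathbf e},$$
where $I_v$ is the indecomposable injective module of the Jacobian algebra at $v$.

For nondegenerate $W$, see [DWZ, Na] and the introduction of [BK]. In the second case, [KY] identifies the mutated quivers with those of cluster-tilting objects. Then [Ke, §6] computes indices and F-polynomials along the sequence. By [DK], the last object is the shift of the first.

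Since $I_v$ has simple socle, $F_v|_{X_v=0}=1$ and the monomial $X_v$ has coefficient 1. So any poset with $F_P=F_v$ has a least element, labeled $v$.

**Lemma 1.** Let an ideal function have degree $d$ in $X_e$, and order its monomials by divisibility. Among the monomials divisible by $X_e$, at most $d$ are minimal. Among those of $X_e$-degree less than $d$, at most $d$ are maximal.

*Proof.* There are $d$ elements labeled $e$. An ideal containing one of them contains its principal ideal. An ideal missing one of them lies in the complement of its principal upper set. ∎

For $\Theta$, the polynomial $F_2$ computed in [W] has degree 2 in $X_5$. It has three minimal monomials divisible by $X_5$, namely $X_2X_5$ times $X_1X_3$, $X_1X_4$ or $X_3X_4$. So $\Theta$ is not ideal.

## 3. Proof of Theorem B

### 3.1. The polynomial

DT sends an arc to its tagged rotation [BQ, GS]. By the main theorem of [PRS], $F_a$ is the weighted ideal sum of the following poset when $a$ is not a twin.

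Place the two chains of arcs met in the sweeps above a minimum $a$. If $q$ is a puncture, put the top of its chain above the bottom of the other chain, or delete that top if the other chain is empty. Do the same for $p$. If both are punctures, add a maximum $a$.

A self-folded triangle with twins $\beta,\gamma$ contributes three consecutive elements of weights $\gamma,\beta/\gamma,\gamma$. The partial products $1,\gamma,\beta,\beta\gamma$ are exactly the weights of the ideals of a double block. Hence
$$F_a=(1-m_p)(1-m_q)+aF_BF_C. \tag{1}$$
Here $m_p=aX^B$ if $p$ is a puncture and $m_p=0$ otherwise. Similarly, $m_q$ is $aX^C$ or $0$.

Thus $(F_a-1-m_pm_q)/a$ enumerates pairs $(I,J)$ of ideals of $B$ and $C$, with two exclusions. The pair $(\varnothing,C)$ is excluded if $q$ is a puncture, and $(B,\varnothing)$ is excluded if $p$ is. Call the other pairs *allowed*.

If $a$ is a twin, the poset of [PRS] is a single chain. Replacing its triples by double blocks shows that $F_a$ is an ideal function. From now on $a$ is not a twin.

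We need some local geometry. If $q$ is a puncture and $M\ge1$, then $a,B_1,C_N$ are the three distinct sides of a triangle, where a double block stands for its loop. If also $p\ne q$, this triangle shows:

- **(G1)** If $|B_1|=2$, then $B_2=C_N=\{e\}$. If $|C_N|=2$, then $B_1=C_{N-1}=\{e\}$. In both cases $e$ joins $p$ to $q$, so it occurs once in each fan.
- **(G2)** If $p$ is also a puncture and one of $B_1,C_N$ joins $p$ to $q$, then the other is a loop. It therefore contributes two elements to its fan.

### 3.2. Unobstructed arcs

It suffices to find a poset whose ideal function enumerates the allowed pairs. We then add a minimum $a$, and also a maximum $a$ if both ends are punctures.

If neither end is a puncture, take $B\sqcup C$. If $q$ is a puncture and $M=0$, then $C_N$ joins $q$ to the boundary and is single. Take $C\setminus C_N$. The symmetric case is the same.

Otherwise, try to add to $B\sqcup C$ the relation $B_1<C_N$ if $q$ is a puncture, and $C_1<B_M$ if $p$ is. When the blocks involved are single, this removes exactly the excluded pairs. A cycle of relations would require two punctures and $M=N=1$. That is the thrice-punctured sphere, which [FST] excludes.

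In the remaining unobstructed cases, $p\neq q$ and (G1) applies. One fan is $\{e\}$, and the other is $L=(L'<e<L'')$. Let $\delta'=1$ if the short fan is at a puncture, and let $\delta''=1$ if $L$ is; otherwise these numbers are 0.

If $\delta'=1$, then $L'$ is nonempty, and it is a double block or has a least element. If $\delta''=1$, then $L''$ is nonempty, and it is a double block or has a greatest element.

Take $L'<L''$ and add two elements $e_1,e_2$ labeled $e$, with these relations.

- If $\delta'=1$ and $L'$ is a double block $\{\beta,\gamma\}$, impose $\beta<e_1$ and $\gamma<e_2$. Otherwise impose $L'<e_1$, and also $\min L'<e_2$ if $\delta'=1$.
- If $\delta''=1$ and $L''$ is a double block $\{\beta',\gamma'\}$, impose $e_1<\beta'$ and $e_2<\gamma'$. Otherwise impose $e_1<L''$, and also $e_2<\max L''$ if $\delta''=1$.

In every case, the ideals disjoint from $L''$ contribute
$$F_{L'}+e(F_{L'}+X^{L'}-\delta')+e^2X^{L'},$$
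and the other ideals contribute
$$X^{L'}\big(e(1+e)(F_{L''}-1)-\delta''eX^{L''}\big).$$
The sum is $(1+e)F_L-\delta'e-\delta''X^L$, as required.

### 3.3. Obstructed arcs with $p\neq q$

Take $e$ as in (G1). Then $F_a$ has degree 2 in $e$.

**Case (I).** Here $B=(\{\beta,\gamma\}<e<\cdots)$ and $C=(U<e)$, with $U\ne\varnothing$. The labels $\beta,\gamma$ do not occur in $U$. The monomials $a\beta eX^U$ and $a\gamma eX^U$ occur in $F_a$ and are minimal among those divisible by $e$.

If the pair $(\{\beta,\gamma,e\},\varnothing)$ is allowed, it gives a monomial divisible by $e$ but by neither of these two. Otherwise $p$ is a puncture and $B_M=\{e\}$, so $|U|\ge2$ by (G2). Then the pair $(B,\{c\})$, with $c$ minimal in $U$, gives such a monomial. So there are at least three minimal monomials, and Lemma 1 shows that $F_a$ is not an ideal function.

**Case (II).** Here $B=(e<U)$ and $C=(C'<e<\{\beta,\gamma\})$, with $U\neq\varnothing$. Among the monomials of $e$-degree at most 1, both $aX^C/\beta$ and $aX^C/\gamma$ are maximal.

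Let $c$ be minimal in $U$. The pair $(\{e,c\},C')$ is allowed: if $p$ is a puncture and $C'=\varnothing$, then $|U|\ge2$ by (G2). Its monomial divides neither of the two above. So there are at least three maximal monomials, and Lemma 1 applies again.

### 3.4. Obstructed loops

Let $p=q$ be a puncture. Then $B=(K<a<H)$ and $C=(H<a<K)$ for nonempty posets $K,H$, of weights $k,h$. By (1), $F_a=1+aG+a^4k^2h^2$, where
$$G=F_KF_H+a\,(hF_K^2+kF_H^2-2kh)+a^2kh\,F_KF_H. \tag{2}$$

Suppose $F_a$ is an ideal function. Its poset has a least and a greatest element, both labeled $a$. Removing them gives a poset $P$ with $F_P=G$.

Since $a$ is obstructed, the first or last block of $K$ or $H$ is double. Formula (2) keeps its form if we exchange $K$ and $H$, or reverse all orders. So assume that the first block of $K$ is $\{\beta,\gamma\}$.

These two labels occur once in $K$ and not in $H$. The labels in the last block of $K$ do not occur in $H$ either. Indeed, that block is the third side of the triangle containing $a$ and the loop of $\{\beta,\gamma\}$, and both ends of that side are met within $K$.

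*Step 1.* Every monomial of $G$ containing $a$ is divisible by $ah$ or $ak$, and $k\nmid h$. So an ideal of weight $ah$ is principal. Write it as ${\downarrow}a_1=H_1\cup\{a_1\}$.

Let $a_2$ be the other element labeled $a$. The ideal generated by $a_1,a_2$ has weight $a^2kh$, so $ak$ divides the weight of ${\downarrow}a_2$.

There is an ideal of weight $ah\beta^2$. It has no $\gamma$, so it does not contain $a_2$. It is therefore ${\downarrow}a_1\cup\{\beta_1,\beta_2\}$, where $\beta_1,\beta_2$ are the two elements of $P$ labeled $\beta$. Together with (2), this gives:

> (∗) If an ideal $Y$ contains $a_1$, does not contain $a_2$, and has exactly one element labeled $\gamma$, then $Y\cup\{\beta_1,\beta_2\}$ is an ideal. Its weight is $ah\beta X^J$ for some ideal $J$ of $K$.

*Step 2.* There is an ideal of weight $ak$. If it contained $a_1$, then (∗) would give $k=hX^J$. The nonempty upper set $K\setminus J$ would then have weight $h$. This is impossible, since it meets the last block of $K$.

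So this ideal is ${\downarrow}a_2=K_1\cup\{a_2\}$, where $K_1$ has weight $k$. The union $K_1\cup H_1$ has weight $kh$. Hence it is a disjoint union, and it is the largest ideal with no label $a$. It follows that $F_{K_1}F_{H_1}=F_KF_H$. Setting $\beta=\gamma=0$ and comparing degrees gives
$$F_{H_1}=F_H,\qquad F_{K_1}=F_K .$$

*Step 3.* Put $Z=P\setminus({\downarrow}a_1\cup{\downarrow}a_2)$. By (2), $F_Z=F_KF_H$. Let $H_2$ be the largest ideal of $Z$ with no label $\beta$ or $\gamma$. Then $F_{H_2}=F_H$.

The element labeled $\beta$ outside $K_1$ lies above some $a_i$, and by Step 1 it lies above $a_1$. So an ideal of weight $ahk^2$ contains $a_1$. No proper multiple of this weight with $a$-degree 1 occurs in $G$, so this ideal is the largest one avoiding $a_2$. It equals $K_1\cup{\downarrow}a_1\cup K_2$, where $K_2$ is an ideal of $Z$ of weight $k$. Every element of $K_2$ lies above $a_1$.

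Suppose $K_2\cap H_2$ has a minimal element $z$. Applying (∗) to $K_1\cup{\downarrow}a_1\cup\{z\}$ gives $kX^{\{z\}}=X^J$, which is impossible. Thus $Z=K_2\sqcup H_2$ is a disjoint union of ideals, and $F_{K_2}=F_K$.

*Step 4.* Every ideal with exactly one label $a$ has one of two forms:

- ${\downarrow}a_1\cup I\cup J$, with $I,J$ ideals of $K_1,K_2$;
- ${\downarrow}a_2\cup I\cup J$, with $I,J$ ideals of $H_1,H_2$.

Call a pair $(I,J)$ *missing* if the corresponding union is not an ideal of $P$. By (2), there are exactly two missing pairs in total, and both unions have weight $akh$.

A missing pair stays missing if $I$ is shrunk or $J$ is enlarged. So the two missing pairs are $(\varnothing,K_2)$ and $(\varnothing,H_2)$. In particular, some $x\in K_1$ lies below an element of $K_2$.

Since $F_{K_1}=F_K$, the poset $K_1$ has two minimal elements. Choose one of them, $x'$, different from $x$. Then $(\{x'\},K_2)$ is a third missing pair. This contradiction proves Theorem B. ∎

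## 4. Infinite mutation classes

**Proposition 2.** Every connected mutation-infinite quiver with a reddening sequence is mutation equivalent to a quiver that is not ideal.

*Proof.* The quiver has at least three vertices, and some quiver in its class has two vertices joined by $m\ge3$ arrows. Choose a third vertex $v$ adjacent to one of them. By (F2), we may restrict to these three vertices.

Mutate repeatedly at the source of the $m$-fold arrow, obtaining quivers $Q^{(n)}$ for $n\geq0$. In each of them, call that source $x$ and the corresponding target $y$. The two names are exchanged at every step.

Let $u_n$ be the signed number of arrows $y\to v$ in $Q^{(n)}$. Then $u_{n+1}$ is the signed number of arrows $v\to x$ in $Q^{(n)}$, and
$$u_{n+2}=m\max(u_{n+1},0)-u_n,\qquad (u_0,u_1)\ne(0,0).$$

This sequence is eventually positive and increasing. That is clear once $u_{n+1}>0$ and $u_{n+1}\ge u_n$. If this never happened, the positive terms would form a finite decreasing initial segment. After that we would have $u_{n+2}=-u_n$ with all terms nonpositive, so the terms would vanish. Running the recurrence backwards would give $u_0=u_1=0$.

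Let $G_n=\sum c_{ij}x^iy^j$ be the coefficient of $X_v^1$ in the polynomial $F_v$ of $Q^{(n)}$. Its constant term is 1. If $F_v$ is an ideal function, then so is $G_n$: delete the least element, and delete the upper set generated by the other elements labeled $v$.

For large $n$, (F1) gives
$$G_{n+1}=\sum_{i,j}c_{ij}\,x^jy^{mj-i}(1+y)^{u_{n+1}-mj}. \tag{3}$$
When the coefficient of $x^j$ here is nonzero, its order in $y$ is $mj-\max\{i:c_{ij}\ne0\}$. Since $G_{n+1}$ is a polynomial, the case $j=0$ shows that $G_n(x,0)=1$. It now follows from (3) that, for all large $n$,
$$G_n(0,y)=(1+y)^{u_n},\qquad \deg_yG_n=u_n,\qquad \deg_xG_n=u_{n-1}.$$

Put $s_n=\min\{j/i:c_{ij}\neq0,\ i>0\}$, a positive rational number. The formula for the order gives $s_{n+1}=m-1/s_n$. This map has the irrational fixed points $\lambda^{-1}<\lambda$, where
$$\lambda=\tfrac12\big(m+\sqrt{m^2-4}\big)>2.$$
An orbit starting below $\lambda^{-1}$ leaves the positive reals. An orbit starting above it converges to $\lambda$. Hence $s_n>2$ for large $n$.

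For such $n$ we have $c_{ij}=0$ whenever $i>0$ and $j\le2$. By (3), the coefficient of $x$ in $G_{n+1}$ is
$$u_n\,y^m(1+y)^{u_{n+1}-m},$$
and the coefficient of $x^2$ is divisible by $y^{2m}$.

Suppose $G_{n+1}$ is an ideal function. Its poset has $u_n$ ideals of weight $xy^m$. Each is generated by its element labeled $x$, because no smaller ideal has that label. So these $u_n$ elements are distinct.

The union of two of these ideals has two labels $x$, and therefore at least $2m$ labels $y$. Thus the ideals are pairwise disjoint, and $u_{n+1}=\deg_yG_{n+1}\ge mu_n$. But $u_{n+1}=mu_n-u_{n-1}<mu_n$. ∎

## 5. The class $X_6$

**Proposition 3.** Every quiver mutation equivalent to $X_6$ is ideal.

*Proof.* Let $S$ be the quiver $x\to y_i\rightrightarrows z_i\to x$, for $i=1,2$. It comes from an annulus with one puncture and one marked point on each boundary component. The arc $x$ is a loop at the puncture, and $y_i,z_i$ join the puncture to the $i$-th boundary point.

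By Theorem B, $S$ is ideal. Put $t=x^2y_1z_1y_2z_2$. Formula (1) gives its polynomials, up to the symmetry $1\leftrightarrow2$:
$$f_{y_1}=1+y_1(1+x+xz_2+xz_2y_2+x^2z_2y_2),\qquad f_{z_1}=1-t+z_1(1+y_1)f_{y_1},$$
$$f_x=(1-t)^2+xb_1b_2,\qquad b_1=1+z_1+z_1y_1(1+x+xz_2+xz_2y_2).$$

The class of $X_6$ consists of five quivers up to isomorphism [DO]. Two of them, $Q^+$ and $Q^-$, are obtained from $S$ by adding $w\to x$ and $x\to w$ respectively. They are ideal by (F2). In $Q^+$ we replace $x$ by $x(1+w)$ in each $f$, and $F_w=1+w$. In $Q^-$ we have $F_w=1+wf_x$.

The other three consist of the cycle $y_1\to z_1\to y_2\to z_2\to y_1$ and the following arrows:

- $Q_1=\mu_xQ^+$: $\ y_i\to x\to z_i$ and $x\to w\to y_i$.
- $Q_2=\mu_wQ_1$: $\ y_i\to w\to x\to z_i$.
- $Q_3=\mu_xQ_2$: $\ y_i\to w\to z_i\to x\to w$.

All three have the symmetry $1\leftrightarrow 2$. Every permutation of the pairs $(z_2,y_1)$, $(z_1,y_2)$, $(w,x)$ is an automorphism of $Q_2$. Exchanging $x$ and $w$ identifies $Q_3$ with $\mu_xQ^-$.

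The substitutions (F1) are:

| Step | Image of $(x,w,y_i,z_i)$ |
|---|---|
| $Q^+\to Q_1$ | $(1/x,\ w(1+x),\ y_ix/(1+x),\ z_i(1+x))$ |
| $Q_1\to Q_2$ | $(x(1+w),\ 1/w,\ y_iw/(1+w),\ z_i)$ |
| $Q_2\to Q_3$ | $(1/x,\ w(1+x),\ y_i,\ z_ix/(1+x))$ |
| $Q^-\to\mu_xQ^-$ | $(1/x,\ wx/(1+x),\ y_ix/(1+x),\ z_i(1+x))$ |

They give the next table. The row $(Q_1,x)$ comes from $Q_2$ by the inverse substitution, and the row $(Q_3,x)$ comes from $1+wf_x$. We abbreviate $s=1+w+wx$ and $c_1=1+y_1+y_1z_2+y_1z_2y_2$, and define $c_2$ symmetrically. A prime marks a second element with the same label.

| Quiver, $v$ | $(F_v-1)/v$ | Poset with this ideal function |
|---|---|---|
| $Q_1,w$ | $1+x$ | $x$ |
| $Q_1,y_1$ | $1+w+z_2s(1+y_2+y_2w)$ | $\{w,z_2\}<x$; $z_2<y_2<w'$ |
| $Q_1,z_1$ | $(1+x+xy_1)(1+y_1(1+w+z_2s))+xy_1z_2y_2s(1+y_1+y_1w)$ | $x<y_1'<w'$; $y_1<\{w,z_2\}<x'$; $\{x,z_2\}<y_2<w'$ |
| $Q_1,x$ | $(1+y_1)(1+y_2)+y_1y_2w$ | $\{y_1,y_2\}<w$ |
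| $Q_2,y_1$ | $1+z_2(1+x)(1+y_2)$ | $z_2<\{x,y_2\}$ |
| $Q_2,z_1$ | $(1+x+xw+xwy_1)(1+y_1+y_1z_2+y_1z_2x)+xy_1wz_2y_2(1+x)(1+y_1)$ | $x<w<y_1'$; $y_1<z_2<x'$; $\{w,z_2\}<y_2$ |
| $Q_3,y_1$ | $1+z_2+z_2y_2$ | $z_2<y_2$ |
| $Q_3,z_1$ | $(1+y_1+y_1z_2)(1+w+wy_1)+y_1z_2wy_2(1+y_1)$ | $y_1<z_2$; $w<y_1'$; $\{z_2,w\}<y_2$ |
| $Q_3,w$ | $(1+y_1)(1+y_2)+xc_1c_2$ | $y_1<z_2<y_2'$; $y_2<z_1<y_1'$; $x<\{z_1,z_2\}$ |
| $Q_3,x$ | $(1+z_1+z_1y_1+z_1y_1z_2)(1+z_2+z_2y_2+z_2y_2z_1)+wz_1z_2c_1c_2$ | $z_1<y_1<z_2'<y_2'$; $z_2<y_2<z_1'<y_1'$; $\{z_1,z_2\}<w<\{y_1',y_2'\}$ |

Adjoining a minimum labeled $v$ gives a poset for $F_v$. Up to symmetry, the table covers all vertices. ∎

## 6. Proof of Theorem A

**(2)⇒(1).** Quivers with at most two vertices are acyclic, hence ideal [W].

An obstructed arc requires two punctures: one at an end of the arc and one inside a self-folded triangle. So Theorem B handles the listed surfaces. Proposition 3 handles $X_6$.

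In finite type, the Jacobian algebra of a nondegenerate potential is a representation-finite cluster-tilted algebra [BIRS]. Such an algebra is schurian [AR, Lemma 2.2], meaning that $I_v$ has dimension at most 1 at each vertex. The submodules of $I_v$ are then the ideals of its support, ordered by the arrows that act nontrivially. Now apply (F3).

**(1)⇒(3).** Proposition 2 gives mutation-finiteness, and (F2) excludes $\Theta$.

On a closed surface with two punctures, choose a triangulation with a self-folded triangle. The other two sides of the adjacent triangle are loops at the other puncture. They are obstructed, so Theorem B excludes this surface.

**(3)⇒(2).** Assume $Q$ has at least three vertices. By [FeST], it comes from a surface or has one of the types $E_n$, $\tilde E_n$, $E_n^{(1,1)}$ (with $n=6,7,8$), $X_6$ or $X_7$.

Type $X_7$ and the once-punctured closed surfaces have no reddening sequence; compare [Se, La]. Their cluster algebras have gradings in which all cluster variables have positive degree, whereas DT negates degrees. For the surfaces, give every arc degree 1. For $X_7$, give the central vertex degree 2 and the others degree 1.

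Mutating $\Theta$ at 5 gives an orientation of $\tilde D_4$. So (3) forbids every full subquiver of mutation type $\tilde D_4$.

The class of $\tilde E_n$ contains the quiver $T_{n-3,3,2}$ [GK, §5]. It has a full subquiver $u\rightrightarrows v\to x_i\to u$, with $i=1,2,3$. Mutating at the three $x_i$ turns this into $\Theta$. The standard quiver $E_n^{(1,1)}$ contains $\tilde E_n$. So all six of these types are excluded.

It remains to consider surfaces with at least two punctures. Closed surfaces with exactly two are excluded by (3). The twice-punctured monogon has the mutation class of an unpunctured annulus [FST], so it is covered by (2).

Every other such surface has an arc $\ell$ bounding a twice-punctured monogon. Triangulate this monogon with two self-folded triangles. We obtain the full subquiver
$$\ell\to\{\beta,\gamma\}\to\{\beta',\gamma'\}\to\ell .$$
Its mutation at $\ell$ is an orientation of $\tilde D_4$, contradicting (3). ∎

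**Corollary 4.** For every $g\ge1$ there is a non-ideal quiver with $6g$ vertices whose proper full subquivers are ideal throughout their mutation classes. In particular, ideal quivers are not characterized by finitely many forbidden full subquivers.

*Proof.* Take the non-ideal triangulation above of the closed surface of genus $g$ with two punctures. It has $6g$ arcs.

Deleting a vertex corresponds to cutting along its arc. The twins are exchanged by an automorphism of the quiver, so for either twin we may cut along the radius. Every resulting component has nonempty boundary and at most one puncture. Apply Theorem A and (F2). ∎

## 7. Proof of Theorem C

Give $Q\boxtimes R$ the potential
$$W=\sum_{\alpha:a\to a',\ \beta:b\to b'}\rho_{\alpha\beta}\big((\alpha,b)(a',\beta)-(a,\beta)(\alpha,b')\big).$$
Steps 1 and 2 follow Keller's treatment of products [Ke]. Counting graded submodules is the method used for type $A$ in [BK].

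*Step 1: the Jacobian algebra.* Grade the Jacobian algebra $J$ by the number of arrows $\rho$. The derivatives with respect to these arrows give $J_0=\mathbb CQ\otimes\mathbb CR$.

Identify $\rho_{\alpha\beta}$ with $\alpha^*\otimes\beta^*$. Up to sign, the remaining derivatives are $\alpha^*\otimes\omega_b$ and $\omega_a\otimes\beta^*$, where $\omega$ denotes the preprojective relation at a vertex. So $J_1=\Pi_1(Q)\otimes\Pi_1(R)$. All relations have degree at most 1, so $J$ is the tensor algebra of $J_1$ over $J_0$. Therefore
$$J=\bigoplus_{r\ge0}\Pi_r(Q)\otimes\Pi_r(R). \tag{4}$$
This is finite-dimensional because $R$ is Dynkin.

*Step 2: a reddening sequence without 2-cycles.* Consider orientations of the product graph in which parallel edges point the same way and each square is of one of two kinds:

- an oriented 4-cycle;
- two parallel paths of length two, to which we add a diagonal from the sink corner to the source corner.

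As potential, take the sum of these 4-cycles and triangles, with nonzero coefficients. These quivers have no 2-cycles, and $(Q\boxtimes R,W)$ is of this form.

Let $k$ be a vertex at which all $Q$-edges are outgoing and all $R$-edges are incoming. No diagonal meets $k$, and each path of length two through $k$ lies in exactly one square. So mutation at $k$ can be computed square by square.

A cyclic square acquires a diagonal and becomes a square of the second kind. In a square of the second kind, the new composite arrow cancels the diagonal, and reduction leaves a nonzero multiple of the new 4-cycle. So the mutation is again of the stated form. On the product graph it simply reverses the edges at $k$.

Order the vertices $a_1,\dots,a_n$ of $Q$ so that arrows go from smaller to larger indices. Choose a reduced word $s_{b_1}\cdots s_{b_N}$ for the longest Weyl group element of $R$ that is a sequence of successive sinks. For $t=1,\dots,N$, mutate at $(a_1,b_t),\dots,(a_n,b_t)$. Each of these mutations is of the kind just considered.

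A green mutation at $k$ negates the $c$-vector $c_k$ and adds it to $c_l$ for each arrow $l\to k$. Here all such $l$ lie in the same fibre $\{a\}\times R$ as $k$. By induction, after $t$ rounds the $c$-vector of $(a,b)$ is $s_{b_1}\cdots s_{b_t}$ applied to the simple root at $b$, in the root lattice of that fibre.

Since the word is reduced, each mutation is green. At the end every $c$-vector is negative. Hence the sequence is reddening, and (F3) applies.

*Step 3: passing to the cover.* By (4), $I_{(i,j)}$ is the push-down of a representation $\tilde I$ of the covering quiver with vertices $(a,b,r)\in\tilde Q_0\times R_0\times\mathbb Z$. Its space at $(a,b,r)$ is dual to
$$e_a\Pi_r(\tilde Q)e_{\tilde\imath}\otimes e_b\Pi_r(R)e_j .$$
By hypothesis, this space has dimension 1 on $P$ and is zero elsewhere.

Haupt [Ha] proved the following by torus localization. For a covering with free or free abelian group, the Euler characteristic of a quiver Grassmannian of a push-down is the sum of the Euler characteristics over all lifts of the dimension vector. Apply this first to $\mathbb Z$ and then to the free group $\pi_1(Q)$. It shows that $F_{(i,j)}$ enumerates the subsets of $P$ closed under the arrows that act nontrivially on $\tilde I$.

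*Step 4: every arrow between elements of $P$ acts nontrivially.* Each such map is a tensor product of identity maps and of duals of multiplications by arrows of a doubled tree $\Gamma$. It suffices to show that such a multiplication, between two spaces of the form $e_a\Pi_r(\Gamma)e_i$, is nonzero when both spaces are nonzero. Only paths of bounded length occur, so we may take $\Gamma$ finite.

These spaces are $\mathrm{Hom}(P_i,\tau^{-r}P_a)$ in $D^b(\mathbb C\Gamma)$. The maps are induced by the arrows of the transjective component of the Auslander–Reiten quiver.

Each such arrow lies in a section of that component. A section is a tilting complex whose endomorphism algebra is the path algebra of an orientation of $\Gamma$. So the restriction of $\mathrm{Hom}(P_i,-)$ to the section is indecomposable or zero. In an indecomposable representation of a tree, a map between two nonzero spaces is nonzero, since otherwise the representation would split at that edge.

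Thus the subsets counted in Step 3 are exactly the ideals of $P$. ∎

The hypothesis of Theorem C cannot simply be dropped. Let $Q$ be $D_4$ with its centre $c$ a source, and let $R=(1\to2)$. Then $Q\boxtimes R$ contains $\Theta$ with $(c,1)$ as vertex 2, so $F_{(c,1)}$ is not an ideal function.

## References

- [AR] I. Assem, M. J. Redondo, *The first Hochschild cohomology group of a schurian cluster-tilted algebra*, arXiv:0712.2962.
- [BIRS] A. Buan, O. Iyama, I. Reiten, D. Smith, *Mutation of cluster-tilting objects and potentials*, Amer. J. Math. 133 (2011).
- [BK] S. Bakshi, B. Keller, *g-vectors and DT-F-polynomials for Grassmannians*, arXiv:2410.01037.
- [BQ] T. Brüstle, Y. Qiu, *Tagged mapping class groups: Auslander–Reiten translation*, Math. Z. 279 (2015).
- [CLSW] R. Casals, I. Le, M. Sherman-Bennett, D. Weng, *Demazure weaves for reduced plabic graphs*, arXiv:2308.06184.
- [DK] R. Dehy, B. Keller, *On the combinatorics of rigid objects in 2-Calabi–Yau categories*, IMRN (2008).
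- [DO] H. Derksen, T. Owen, *New graphs of finite mutation type*, Electron. J. Combin. 15 (2008).
- [DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, arXiv:0904.0676.
- [FeST] A. Felikson, M. Shapiro, P. Tumarkin, *Skew-symmetric cluster algebras of finite mutation type*, J. Eur. Math. Soc. 14 (2012).
- [FST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces I*, Acta Math. 201 (2008).
- [GK] Z. Greenberg, D. Kaufman, *Cluster modular groups of affine and doubly extended cluster algebras*, arXiv:2107.10334.
- [GS] A. Goncharov, L. Shen, *Donaldson–Thomas transformations of moduli spaces of G-local systems*, Adv. Math. 327 (2018).
- [Ha] N. Haupt, *Euler characteristics of quiver Grassmannians and Ringel–Hall algebras of string algebras*, Algebr. Represent. Theory 15 (2012).
- [Ke] B. Keller, *The periodicity conjecture for pairs of Dynkin diagrams*, arXiv:1001.1531.
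- [KY] B. Keller, D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011).
- [La] S. Ladkani, *On cluster algebras from once punctured closed surfaces*, preprint (2013).
- [MMSV] K. Mészáros, G. Musiker, M. Sherman-Bennett, A. Vidinas, *Dimer face polynomials in knot theory and cluster algebras*, arXiv:2408.11156.
- [MS] G. Muller, D. Speyer, *The twist for positroid varieties*, Proc. London Math. Soc. 115 (2017).
- [Na] K. Nagao, *Donaldson–Thomas theory and cluster algebras*, Duke Math. J. 162 (2013).
- [OY] E. Kantarcı Oğuz, E. Yıldırım, *Cluster expansions: T-walks, labeled posets and matrix calculations*, J. Algebra 669 (2025).
- [PRS] V. Pilaud, N. Reading, S. Schroll, *Posets for F-polynomials in cluster algebras from surfaces*, arXiv:2311.06033.
- [Se] A. Seven, *Maximal green sequences of exceptional finite mutation type quivers*, SIGMA 10 (2014).
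- [W] D. Weng, *F-polynomials of Donaldson–Thomas transformations*, arXiv:2303.03466.
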